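\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hh}{\hat{h}_\phi}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sep}{sep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Primitive divisors and dynamics over function fields]{Primitive prime divisors and rational dynamics over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

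\begin{document}

\begin{abstract}
Given a global function field $K$ and a rational function $\phi\in K(x)$ of degree at least two, we determine exactly when infinitely many terms of a wandering orbit of $\phi$ lack a primitive prime divisor. Apart from exceptional targets, this happens only for an explicit class of additive polynomials with constant coefficients. Earlier general results covered non-isotrivial polynomials. We also determine exactly when all but finitely many terms have a primitive prime divisor of multiplicity one, and we give an asymptotic formula for the number of such divisors when $\phi$ is not postcritically finite. The main step is to show that an orbit with many multiple zeros satisfies a first-order differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the function field of a curve over a perfect field $k$ of characteristic $p>0$, and let $\phi\in K(x)$ have degree $d\geq2$. Write $\phi^n$ for the $n$th iterate of $\phi$ and $\hh$ for its canonical height. Throughout, $a\in K$ and $b\in\PP^1(K)$ are points with
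\[\hh(b)>0\qquad\text{and}\qquad \phi^n(b)\neq a\ \text{ for all } n\geq1.\]
When $k$ is finite, the first condition says that $b$ is wandering. The second says that no term $\phi^n(b)-a$ vanishes. A place $v$ of $K$ is a \emph{primitive prime divisor} of $\phi^n(b)-a$ if
\[v(\phi^n(b)-a)>0\qquad\text{and}\qquad v(\phi^m(b)-a)\leq0\ \text{ for } 1\leq m<n,\]
where $v(\infty)=-\infty$. The \emph{Zsigmondy set} $\cZ(\phi,a,b)$ consists of the $n$ for which there is no such place. It is infinite if $a$ is \emph{exceptional}, that is, if the backward orbit of $a$ is finite, and one would like to know all the other ways in which it can be infinite.

Over function fields of characteristic zero, Gratton, Nguyen and Tucker \cite{GNT} obtained primitive divisors for non-isotrivial rational functions, and even divisors of multiplicity one, from a deep theorem of Yamanoi \cite{Yam}. That theorem fails in characteristic $p$. For finite $k$, Hindes and Jones \cite[Theorem 1.1]{HJ} used Riccati equations to prove that $\cZ(\phi,a,b)$ is finite when $\phi$ is a polynomial, $d\geq3$, $p\nmid d$, $a$ is wandering, and two explicit expressions $\delta_\phi,\epsilon_\phi$ in the coefficients of $\phi$ are non-zero. (They require $v(\phi^m(b)-a)=0$ in the definition above; for polynomials this affects only finitely many places.) The strongest general result that we know is due to Carney, Hindes and Tucker \cite{CHT}. They prove finiteness for all non-isotrivial polynomials and non-exceptional $a$, and for each prime $\ell\neq p$ they find primitive divisors of multiplicity prime to $\ell$ when $a$ is not postcritical. They also point out that finiteness can fail for isotrivial polynomials, by work of Pezda on missing cycle lengths \cite{Pez1,Pez2}.

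In this paper we settle the question for all rational functions. For an additive polynomial $W$, put $\Sigma_i(W)=x+W+W^2+\dots+W^{i-1}$, where powers denote iterates. Call $(\phi,a,b)$ \emph{special} if, after a simultaneous change of coordinates over $\Kb$, the map $\phi$ is an additive polynomial over $\Fb$ and the following holds. There are non-zero additive polynomials $I,W\in\Fb[x]$, a prime $\ell$, positive integers $e,m,r$ with $p\nmid e$, and elements $y\in\Kb$, $c\in\Fb$, such that
\begin{enumerate}
\item[(S1)] $\Sigma_\ell(W)$ is a monomial;
\item[(S2)] $\phi^r\circ I=I\circ W^e$, \ $a=I(y)+c$, \ and \ $\phi^m(b)=I(W^\ell(y))$;
\item[(S3)] either $\ell=p$, or for infinitely many powers $q\equiv1\pmod e$ of $p$, each root of $I\circ\Sigma_\ell(W^q)-c$ is a root of $I\circ\Sigma_i(W^q)-c$ for some $0<i<\ell$ with $i\equiv\ell\pmod e$.
\end{enumerate}

\begin{theorem}\label{thm:main}
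Let $k$ be finite. Then $\cZ(\phi,a,b)$ is infinite if and only if $a$ is exceptional or $(\phi,a,b)$ is special. In the special case, $\cZ(\phi,a,b)$ has $O(\log T)$ elements up to $T$.
\end{theorem}

In particular, if $a$ is not exceptional, then $\cZ(\phi,a,b)$ is finite whenever $\phi$ is non-isotrivial or $d$ is not a power of $p$. Thus the conditions on $\delta_\phi$ and $\epsilon_\phi$ in \cite[Theorem 1.1]{HJ} are not needed.

\begin{rmk}
Condition (S1) says that $W$ has no cycle of length $\ell$. Examples are $x^p+x$ with $\ell=p$, $x^p-x$ with $\ell=2$, and $x^2+\omega x$ with $\ell=3$, where $\omega\in\F_4\setminus\F_2$. For any such $W$ and any non-constant $t$, the triple $(W,t,t)$ is special, because (S3) is automatic when $I=x$, $c=0$ and $e<\ell$. In general (S3) is a finite check: the roots in question lie in a fixed finite field, on which the action of $W^q$ is eventually periodic in $\log_pq$.
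\end{rmk}

We turn to multiplicities. Let $\Pi_n$ be the number of primitive prime divisors $v$ of $\phi^n(b)-a$ with $v(\phi^n(b)-a)=1$, counted according to degree. There are two visible obstructions to $\Pi_n>0$. The first is ramification. Let $D_m$ be the sum of the closed points of $\PP^1_K$ that occur with multiplicity one in $(\phi^m)^*(a)$ and do not occur in $(\phi^j)^*(a)$ for $0\leq j<m$. We will see that
\[\kappa:=d^{-m}\deg D_m\]
is independent of $m$ for large $m$. For instance, $\kappa=1$ if $\phi$ is separable and $a$ is neither periodic nor postcritical. The second obstruction is Frobenius. We say that $(\phi,a,b)$ \emph{descends} if, after a change of coordinates over $K$, the map $\phi^r$ and the points $a$ and $\phi^n(b)$ are all defined over $K^p$ for some $r,n\geq1$. There are no further obstructions.

\begin{theorem}\label{thm:simple}
We have $\Pi_n>0$ for all large $n$ if and only if $\kappa>0$ and $(\phi,a,b)$ does not descend. In that case
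\[\frac{\kappa}{2}\leq\liminf_{n\to\infty}\frac{\Pi_n}{d^n\hh(b)}\leq\limsup_{n\to\infty}\frac{\Pi_n}{d^n\hh(b)}\leq\kappa.\]
Moreover $\Pi_n\sim\kappa\, d^n\hh(b)$, unless $\phi$ is separable and postcritically finite and some iterate of $\phi$ pulls a non-zero rational pluridifferential back to a scalar multiple of itself.
\end{theorem}

Since $\phi^n(b)-a$ has $d^n\hh(b)+O(1)$ zeros with multiplicity, the asymptotic formula with $\kappa=1$ says that almost all of them are simple and primitive. The constant $1/2$ cannot be improved; see Remark \ref{rmk:sharp}. Finally, for non-isotrivial maps we obtain a lower bound of the correct order even if the triple descends. It extends both primitive divisor theorems of \cite{CHT} to rational functions and to arbitrary perfect $k$.

\begin{theorem}\label{thm:noniso}
Suppose that $\phi$ is non-isotrivial and $a$ is not exceptional. Then for large $n$, the term $\phi^n(b)-a$ has $\gg d^n$ primitive prime divisors. If $a$ is not postcritical, then $\gg d^n$ of them have multiplicity equal to a power of $p$ that is bounded independently of $n$.
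\end{theorem}

The proofs in \cite{HJ,CHT} apply effective forms of the Mordell conjecture to superelliptic curves. We count multiple zeros directly, with an auxiliary differential polynomial of the kind used by Osgood \cite{Osg} in Diophantine approximation. The orbit may make this polynomial vanish, and much of the work concerns that case. Riccati equations then reappear as the source of descent. We make no claim of effectivity or uniformity for the bounds.

\section{Differential equations and multiple zeros}

Extending constants is unramified and replaces a place of degree $j$ by $j$ places, so from now on $k$ is algebraically closed. Put $v^+=\max(v,0)$, $v^-=\max(-v,0)$ and $h(x)=\sum_vv^-(x)$. We write $O_v(1)$ for a quantity that is bounded in terms of $v$ and the fixed data, and is zero for all but finitely many $v$.

Fix $t\in K\setminus K^p$ and let $x'=dx/dt$. This derivation extends to $K^{\mathrm{sep}}$, and its kernel on $K$ is $K^p$. Comparing $t$ with a uniformizer gives
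\begin{equation}\label{eq:der}
v(x')\geq v(x)-1-O_v(1)\qquad\text{and}\qquad v^-(x')\leq2v^-(x)+O_v(1).
\end{equation}
For a polynomial or rational function $F$, we denote partial derivatives by $F_X,F_Y$, and the result of differentiating the coefficients by $F^\delta$. We say that $x$ \emph{solves} $P(X,Y)$ if $P(x,x')=0$. For a finite set $D\subset K$, let $\cN(x,D)$ be the number of pairs $(\alpha,v)$ with $\alpha\in D$ and $v(x-\alpha)=1$.

We first study equations with solutions of large height. The shape in part (1) below is analogous to the classical conditions of Fuchs and Malmquist; compare \cite{Ere} in characteristic zero.

\begin{lemma}\label{lem:ode}
Let $P\in K[X,Y]$ be irreducible, and suppose that it has solutions in $K$ of unbounded height. Then $P$ is absolutely irreducible, and the following hold after scaling $P$.
\begin{enumerate}
\item $P=Y^s+A_1(X)Y^{s-1}+\dots+A_s(X)$ with $s\geq1$ and $\deg A_i\leq2i$.
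\item The discriminant $\Delta(X)$ of $P$ with respect to $Y$ is non-zero, of degree at most $2s(s-1)$.
\item Let $\alpha\in K$, and let $\mu\geq0$ be the multiplicity of $\alpha'$ as a root of $P(\alpha,Y)$. As $h(x)\to\infty$ through solutions of $P$,
\[\cN(x,\{\alpha\})\geq\big(1-\mu/s-o(1)\big)h(x).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $P=0$ has infinitely many $K$-points, so it is geometrically integral. Clearly $s=\deg_YP\geq1$. Let $V$ be its smooth projective model over $\Kb$. The function $X$ has degree $s$ on $V$, and a solution $x$ of large height gives a point $Z\in V$ with $(X(Z),Y(Z))=(x,x')$.

We use the standard theory of Weil functions \cite[Chapters 4 and 10]{Lang}. Work over a finite extension of $K$ over which $V$ and the finitely many points $Q$ considered below are defined. Normalize its places $w$ to extend those of $K$, with weights $n_w$ that sum to $1$ above each place of $K$. There are functions $\lambda_{Q,w}\geq0$ with three properties. If a non-zero function $g$ on $V$ has zero divisor $\sum m_QQ$, then $w^+(g(Z))=\sum m_Q\lambda_{Q,w}(Z)+O_w(1)$, and likewise for poles and $w^-$. For $Q_1\neq Q_2$ we have $\min(\lambda_{Q_1,w},\lambda_{Q_2,w})=O_w(1)$. Finally,
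\begin{equation}\label{eq:hQ}
\sum_wn_w\lambda_{Q,w}(Z)=\big(1/s+o(1)\big)h(x).
\end{equation}

(1) Suppose that the pole order of $Y$ at some $Q$ is more than twice that of $X$. The second inequality in \eqref{eq:der} then gives $\lambda_{Q,w}(Z)=O_w(1)$, contradicting \eqref{eq:hQ}. Hence $Y$ is integral over $\Kb[X]$ and $Y/X^2$ is regular at the poles of $X$. This gives the stated form of the minimal polynomial of $Y$.

(2) The degree bound follows from (1). If $\Delta=0$, then $P\in K[X,Y^p]$. Differentiating $P(x,x')=0$ shows that every solution of $P$ solves $P^\delta+YP_X$. This polynomial has degree less than $s$ in $Y$, so it is zero. Comparing exponents of $Y$ modulo $p$ gives $P^\delta=P_X=0$. Then $P$ is a $p$th power, which is absurd.

(3) Let $\sum m_QQ$ be the zero divisor of $X-\alpha$, so that $P(\alpha,T)=\prod(T-Y(Q))^{m_Q}$. Consider the points $Q$ in this divisor with $Y(Q)\neq\alpha'$. Their multiplicities sum to $s-\mu$. For such a point, $(x-\alpha)'-(x'-Y(Q))$ is a fixed non-zero element, so \eqref{eq:der} gives
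\[\min\big(w(x-\alpha)-1,\ w(x'-Y(Q))\big)\leq O_w(1).\]
Both $w^+(x-\alpha)$ and $w^+(x'-Y(Q))$ are at least $\lambda_{Q,w}(Z)-O_w(1)$. Hence $\lambda_{Q,w}(Z)$ is bounded for each $w$. Furthermore, outside a fixed finite set of places, $\lambda_{Q,w}(Z)>0$ forces $w(x-\alpha)=1$. Outside such a set, the sum of $m_Q\lambda_{Q,w}(Z)$ over our points is therefore at most $1$, and it vanishes unless $w(x-\alpha)=1$. Now sum over $w$ and use \eqref{eq:hQ}.
\end{proof}

\begin{proposition}\label{prop:dich}
Let $D\subset K$ have $N\geq1$ elements, and let $(x_n)$ be a sequence in $K$ with $h(x_n)\to\infty$. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(A)] $\cN(x_n,D)\geq(N-4\sqrt N)\,h(x_n)-O(1)$.
\item[(B)] All $x_n$ solve one polynomial $P$ as in Lemma \ref{lem:ode}, with $s\leq\sqrt N$, and
\[\cN(x_n,D)\geq\big(N-N_P/s-2(s-1)-o(1)\big)h(x_n),\]
where $N_P$ is the number of elements of $D$ that solve $P$.
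\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu=\lfloor\sqrt N\rfloor$. There are $(\nu+1)^2>N$ monomials $X^iY^j$ with $i+2j\leq2\nu$, so some non-zero $K$-linear combination $F$ of them is solved by every $\alpha\in D$.

Suppose that $x=x_n$ does not solve $F$. By \eqref{eq:der} we have $h(F(x,x'))\leq2\nu h(x)+O(1)$. Since $F$ lies in the ideal $(X-\alpha,Y-\alpha')$, \eqref{eq:der} also shows that $v(F(x,x'))\geq v(x-\alpha)-1-O_v(1)$ whenever $v(x-\alpha)>0$. At a given place, $v(x-\alpha)\leq O_v(1)$ for all but at most one $\alpha\in D$. Therefore
\[\sum_{\alpha\in D}\sum_v\max\big(v(x-\alpha)-1,0\big)\leq2\nu h(x)+O(1).\]
The elements $x-\alpha$ have $Nh(x)+O(1)$ zeros in all, and a zero of order $j\geq2$ has $j\leq2(j-1)$. This gives (A).

Otherwise infinitely many $x_n$ solve an irreducible factor $P$ of $F$, and $s\leq\nu$. Let $\mu_\alpha$ be the multiplicity in Lemma \ref{lem:ode}(3). Up to sign, $\Delta$ is the determinant of multiplication by $P_Y$ on the free $K[X]$-module $K[X,Y]/(P)$. At $X=\alpha$ this map has corank at least $\mu_\alpha-1$, so $\Delta$ vanishes there to order at least $\mu_\alpha-1$. Hence $\sum_\alpha\mu_\alpha\leq N_P+2s(s-1)$. Summing Lemma \ref{lem:ode}(3) over $D$ gives (B).
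\end{proof}

As in \cite{CHT}, a finite subset of $\PP^1(\Kb)$ is \emph{isotrivial} if some element of $\PGL_2(\Kb)$ carries it into $\PP^1(k)$. We will often use that a change of coordinates $\sigma\in\PGL_2(K)$ with $\sigma(\alpha)\neq\infty$ satisfies $v^+(\sigma x-\sigma\alpha)=v^+(x-\alpha)$ outside a finite set of places independent of $x$.

\begin{corollary}\label{cor:ppower}
Let $D\subset K$ be a non-isotrivial set with $N\geq17$ elements. There is a power $q_0$ of $p$ such that, for all $x\in K$ of large height, there are $\gg h(x)$ places $v$ with $v(x-\alpha)\in\{1,p,\dots,q_0\}$ for some $\alpha\in D$.
\end{corollary}

\begin{proof}
After a change of coordinates, $D$ contains three elements of $k$ and still lies in $K$. Let $q_0$ be the largest power of $p$ with $D\subset K^{q_0}$. Suppose that the number of places in question is $o(h(x_n))$ along a sequence with $h(x_n)\to\infty$. We may assume that the largest power $q$ of $p$ with $D\cup\{x_n\}\subset K^q$ is independent of $n$. Apply Proposition \ref{prop:dich} to the $q$th roots of the $x_n$ and of the elements of $D$. The coefficient in (A) is positive, and so is the one in (B) if $s\geq2$, because $N-N/s-2(s-1)=(s-1)(N/s-2)$. Hence we are in case (B) with $s=1$ and $N_P=N$. Now $P=Y+A_1(X)$ has three constant solutions, so $A_1=0$. All the $q$th roots therefore lie in $K^p$, contrary to the choice of $q$.
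\end{proof}

\section{Backward orbits and dynamical Zsigmondy sets}

From now on $x_n=\phi^n(b)$, so that $h(x_n)=d^n\hh(b)+O(1)$. A place is primitive for at most one $n$. Consequently, the finiteness of $\cZ=\cZ(\phi,a,b)$ is unaffected by finite extensions of $K$ and by changes of coordinates that keep $a$ finite.

Write $\phi(x)=\phi_0(x^{d_i})$ with $\phi_0$ separable of degree $d_s$. A \emph{branch value} is a point with fewer than $d_s$ preimages, and a point is \emph{postcritical} if it is a branch value or lies in the forward orbit of one. If $d_s>1$, the Riemann--Hurwitz formula shows that there is at least one branch value, and that at most two points have a single preimage. A finite backward orbit is permuted by $\phi$ and consists of points with a single preimage. Hence there are at most two exceptional points when $d_s>1$.

Let $E_m\subset\PP^1(\Kb)$ be the set of points whose orbit reaches $a$ for the first time after exactly $m$ steps. These sets are disjoint, so any given finite set avoids $E_m$ for large $m$. In particular, for large $m$ we have $\infty\notin E_m$, $E_{m+1}=\phi^{-1}(E_m)$ and $\#E_{m+1}=d_s\#E_m$. The point $a$ is exceptional if and only if $E_m$ is empty for large $m$.

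The halving argument in the next lemma is standard; see \cite{GNT,HJ}.

\begin{lemma}\label{lem:prim}
Fix a large $m$. Let $g$ range over the monic irreducible polynomials over $K$ with roots in $E_m$, and let $e_g$ be the multiplicity of $g$ in the numerator of $\phi^m-a$. There is a finite set of places $S$ such that the following hold for large $n$.
\begin{enumerate}
\item Each primitive prime divisor $v\notin S$ of $x_n-a$ is a zero of exactly one $g(x_{n-m})$. At each zero $v\notin S$ of $g(x_{n-m})$, we have $v(x_n-a)=e_g\,v(g(x_{n-m}))$.
\item All but $O(d^{n/2})$ of the places at which $g(x_{n-m})$ vanishes are primitive prime divisors of $x_n-a$. If $a$ is not periodic, the same is true of the places at which $x_n-a$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each place to $\Kb$. Choose $S$ so that outside $S$ the map $\phi$ has good reduction, and the points of $\{\infty\}\cup\bigcup_{j\leq m}\phi^{-j}(a)$ have distinct reductions. Enlarge it so that each $(\phi^m-a)/g^{e_g}$ takes unit values on the residue discs of the roots of $g$. If $x_n\equiv a$, then $x_{n-m}\equiv\alpha$ for some $\alpha\in\phi^{-m}(a)$. If $\alpha\notin E_m$, then $x_j\equiv a$ for some $n-m\leq j<n$. This proves (1).

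For (2), suppose that $x_n\equiv x_j\equiv a$ at $v\notin S$, with $1\leq j<n$. Then $\phi^{n-j}(a)\equiv a$. If $a$ is not periodic, it follows that $v$ is a zero of one of the non-zero elements $x_i-a$ or $\phi^i(a)-a$ with $1\leq i\leq n/2$. Their heights sum to $O(d^{n/2})$. If $a$ is periodic, we may assume that $m$ is at least its period, and then increase $j$ so that $n-m\leq j<n$. If $x_{n-m}\equiv\alpha\in E_m$, the distinct points $\phi^{j-n+m}(\alpha)$ and $a$ have the same reduction, contrary to the choice of $S$.
\end{proof}

We next describe the maps whose backward orbits stay isotrivial. For finite constant fields, \cite[Theorem 3.1]{CHT} shows by means of Berkovich Julia sets that such maps are isotrivial. We need a finer statement, which has an elementary proof. It uses the following interpolation fact: a rational function of degree $d$ that maps more than $2d$ points of $\PP^1(F)$ into $\PP^1(F)$ is defined over the subfield $F$.

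\begin{proposition}\label{prop:iso}
Suppose that $a$ is not exceptional. Either $d_s>1$ and $E_m$ is non-isotrivial for infinitely many $m$, or one of the following holds after a change of coordinates over $\Kb$.
\begin{enumerate}
\item $\phi\in k(x)$ and $a\in k$.
\item $\phi=x^{\pm d}$.
\item $\phi$ is an additive polynomial over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d_s=1$, then $\phi$ has $d+1\geq3$ distinct fixed points. Moving three of them to $0,1,\infty$ gives $\phi=x^d$. So assume that $d_s>1$ and that, for all large $m$, the set $E_m$ lies in $\Lambda_m=\sigma_m(\PP^1(k))$ for some $\sigma_m\in\PGL_2(\Kb)$. As $\#E_m\to\infty$, interpolation gives
\[\psi_m:=\sigma_m^{-1}\circ\phi\circ\sigma_{m+1}\in k(x)\]
for large $m$. Hence $\phi^{-1}(\Lambda_m)=\Lambda_{m+1}$, and $\Lambda_m$ contains every branch value of $\phi$. If $\Lambda_m=\Lambda_{m+1}$ for one large $m$, we are in case (1). We may therefore assume that $\Lambda_m$ and $\Lambda_{m+1}$ are distinct for all large $m$, so that they share at most two points.

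For a branch value $\beta$ and any $i$, the set $\phi^{-i}(\beta)$ lies in $\Lambda_m$ for all large $m$, so it has at most two elements. Thus every branch value is exceptional. If there are two exceptional points, moving them to $0,\infty$ and scaling gives (2). Otherwise we may take $\phi$ to be a monic polynomial whose only branch value is $\infty$. The derivative of $\phi_0$ is then a scalar $\lambda\neq0$.

Since $\infty\in\Lambda_m$, we may take $\sigma_m=u_mx+w_m$. The coefficients of $x^d$ and $x^{d_i}$ in $\psi_m$ show that
\[u_{m+1}^d/u_m\in k^*\qquad\text{and}\qquad\lambda u_{m+1}^{d_i}/u_m\in k^*.\]
Hence $u_{m+1}^{d-d_i}\in\lambda k^*$. The class of $u_m$ in the torsion-free group $\Kb^*/k^*$ is thus eventually independent of $m$, and the first relation makes it trivial. So we may take $u_m=1$.

Write $\phi(x+z)=\phi(x)+\sum_{j\geq1}c_j(x)z^j$. Then $c_j(x+w_{m+1})\in k[x]$ for large $m$. If some $c_j$ had a root and were non-zero, that root would lie in $w_m+k$ for all large $m$, and the $\Lambda_m$ would coincide. So every $c_j$ lies in $k$, and $\phi-\phi(0)$ is an additive polynomial over $k$. Moving a finite fixed point of $\phi$ to $0$ gives (3).
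\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:noniso})]
We prove the conclusion under the weaker hypothesis that the first alternative of Proposition \ref{prop:iso} holds. Fix a large $m$ for which $E_m$ is non-isotrivial and has at least $17$ elements, and let $L=K(E_m)$. Apply Corollary \ref{cor:ppower} and Lemma \ref{lem:prim} over $L$. We obtain $\gg d^n$ places $w$ of $L$ that are primitive for $x_n-a$ and satisfy
\[w(x_n-a)=e_\alpha\,w(x_{n-m}-\alpha),\qquad w(x_{n-m}-\alpha)\in\{1,p,\dots,q_0\}\]
for some $\alpha\in E_m$. Here $e_\alpha$ is the local degree of $\phi^m$ at $\alpha$, which equals $d_i^m$ if $a$ is not postcritical. The places of $K$ below these are primitive and number $\gg d^n$. For all but finitely many places, the ramification index in $L/K$ is the inseparable degree of $L/K$, which is a power of $p$. The statement on multiplicities follows.
\end{proof}

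\section{Riccati equations and counting simple divisors}

We begin with inseparable points. If $g\in K[X]$ is monic, irreducible and inseparable, then $g^\delta\neq0$, since otherwise $g$ would be a $p$th power. So $g^\delta$ is coprime to $g$. As $g(x)'=g^\delta(x)$, it follows from \eqref{eq:der} that $v(g(x))\leq1+O_v(1)$. Hence
\begin{equation}\label{eq:insep}
g(x)\ \text{ has }\ \deg g\cdot h(x)+O(1)\ \text{ simple zeros.}
\end{equation}
Similarly $(g\circ\phi)^\delta=g^\delta\circ\phi$, so the numerator of $g\circ\phi$ has no repeated factor over $K$.

We claim that $D_{m+1}=\phi^*D_m$ for large $m$, so that $\kappa$ is well defined. Since multiplicities multiply under composition, it suffices to show that $\phi^*D_m$ is reduced. If $\phi$ is separable, this holds because $E_m$ contains no branch value. If $\phi$ is inseparable, every point of $D_m$ is inseparable, and the previous paragraph applies.

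\begin{proof}[(Proof of Theorem \ref{thm:simple})]
If $\kappa=0$, Lemma \ref{lem:prim}(1) shows that the primitive divisors of multiplicity one lie in a fixed finite set, so $\Pi_n=0$ for large $n$. If the triple descends, then for all $n$ in an arithmetic progression, $p$ divides $v^+(x_n-a)$ outside a fixed finite set of places. So $\Pi_n=0$ for infinitely many $n$.

Now assume that $\kappa>0$ and that the triple does not descend. If $\phi$ is separable, choose coordinates over the original field so that $\infty$ is not a critical point and $a$ is finite. For large $m$, let $f_m\in K[X]$ be the monic polynomial with zero divisor $D_m$. By Lemma \ref{lem:prim}, for fixed $m$,
\begin{equation}\label{eq:Pi}
\Pi_n=\#\{v: v(f_m(x_{n-m}))=1\}+O(d^{n/2}).
\end{equation}
Since $\deg f_m=\kappa d^m$, this gives the upper bound in the theorem. Let $\rho$ be the lower limit of $\Pi_n/(d^n\hh(b))$, attained along an infinite set $\cI$. We suppose that $\rho<\kappa$, and show that $\rho\geq\kappa/2$ and that $\phi$ has the form stated in the theorem.

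\smallskip
\emph{Step 1: a chain of differential equations.} Let $N_m\leq\kappa d^m$ be the number of separable roots of $f_m$. By \eqref{eq:insep} and \eqref{eq:Pi}, $N_m>0$, so $\phi$ is separable. Apply Proposition \ref{prop:dich} to these roots and the sequence $(x_{n-m})$, over the field generated by the roots. This extension is separable, so it multiplies both heights and numbers of simple zeros by its degree, up to $O(1)$. Doing this for successive $m$ gives infinite sets $\cI\supset\cI_m\supset\cI_{m+1}\supset\cdots$.

By \eqref{eq:insep} and \eqref{eq:Pi}, case (A) implies $\kappa-\rho\leq4d^{-m/2}$, which is false for large $m$. So for all large $m$ there is a polynomial $P_m$ over $K^{\mathrm{sep}}$ as in Lemma \ref{lem:ode}, of degree $s_m$ in $Y$, that is solved by $x_{n-m}$ for all $n\in\cI_m$. It satisfies
\begin{equation}\label{eq:defect}
\kappa-\rho\leq\frac{N_{P_m}}{s_md^m}+2d^{-m/2}.
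\end{equation}
We have $\phi(z)'=\phi_X(z)z'+\phi^\delta(z)$. Hence $P_m(\phi(X),\phi_XY+\phi^\delta)$ vanishes at infinitely many points of the curve $P_{m+1}=0$, and so it is divisible by $P_{m+1}$ in $\Kb(X)[Y]$. Thus $s_{m+1}\leq s_m$. For large $m$, then, $s_m=s$ is constant and
\begin{equation}\label{eq:chain}
P_m\big(\phi(X),\phi_XY+\phi^\delta\big)=\phi_X^s\,P_{m+1}(X,Y).
\end{equation}

\emph{Step 2: the Riccati case is impossible.} Suppose that $s=1$. Then $P_m=Y-R_m(X)$ with $\deg R_m\leq2$, and by \eqref{eq:chain} each of $P_m,P_{m+1}$ determines the other. Iterating \eqref{eq:chain} gives
\begin{equation}\label{eq:ric}
\phi^j(z)'-R_m(\phi^j(z))=(\phi^j)_X(z)\,\big(z'-R_{m+j}(z)\big)
\end{equation}
for $z\in K^{\mathrm{sep}}$ with $\phi^j(z)\neq\infty$. By \eqref{eq:defect}, we can fix a large $m$ such that some $\alpha\in E_m$ solves $P_m$. Choose $n\in\cI_m$ so large that $x_j$ is finite and not critical for all $j\geq n-m$, and $x_{n-m}$ has $d^2$ distinct finite preimages under $\phi^2$. Choose $r\geq1$ with $n+r\in\cI_m$.

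Both $x_{n-m}$ and $\phi^r(x_{n-m})$ solve $P_m$. By \eqref{eq:ric}, $x_{n-m}$ also solves $P_{m+r}$. Its $d^2\geq4$ preimages under $\phi^2$ are separable, and by \eqref{eq:ric} they solve both $P_{m+2}$ and $P_{m+r+2}$. So $R_{m+2}=R_{m+r+2}$, and the sequence $(R_j)$ has period $r$. Extend it periodically to all $j\in\mathbb{Z}$; then \eqref{eq:ric} remains valid. It shows that $a=\phi^m(\alpha)$ and all the points $x_{n+jr}$ with $j\geq0$ solve the same Riccati equation $z'=R_0(z)$.

The cross ratio of four solutions of a Riccati equation has derivative zero. Let $\sigma$ send $a,x_n,x_{n+r}$ to $0,1,\infty$. Then $\sigma$ is defined over the original field $K$, and $\sigma(x_{n+jr})\in\PP^1(K^p)$ for all $j\geq0$. By interpolation, $\sigma\circ\phi^r\circ\sigma^{-1}\in K^p(x)$. So the triple descends, a contradiction.

\smallskip
\emph{Step 3: equations of higher degree.} We now know that $s\geq2$. Letting $m\to\infty$ in \eqref{eq:defect} gives $\kappa-\rho\leq\kappa/s$, so $\rho\geq\kappa/2$. Let $\Delta_m\neq0$ be the discriminant of $P_m$. Then \eqref{eq:chain} gives
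\begin{equation}\label{eq:disc}
\Delta_m\circ\phi^j=\big((\phi^j)_X\big)^{s(s-1)}\Delta_{m+j}.
\end{equation}
If $\gamma$ is a critical point and $j\geq1$, then $\phi^j(\gamma)$ is therefore $\infty$ or a root of $\Delta_m$. So $\phi$ is postcritically finite. If $\Delta_m$ had a root that is not postcritical, then $\Delta_{m+j}$ would have at least $d^j-1$ roots for every $j$, contradicting Lemma \ref{lem:ode}(2). Thus the $\Delta_m$ have bounded degree and roots in a fixed finite set, and two of them, say $\Delta_m$ and $\Delta_{m+j}$, are proportional. By \eqref{eq:disc}, $\phi^j$ pulls $(dX)^{s(s-1)}/\Delta_m$ back to a scalar multiple of itself.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $p$ be odd and $d\equiv1\pmod p$. Take $K=\F_p(t)$, $a=b=t+t^{-1}$, and let $\phi$ be the Chebyshev polynomial with $\phi(z+z^{-1})=z^d+z^{-d}$. Then $\kappa=1$, $\hh(b)=2$, and
\[\phi^n(b)-a=t^{-d^n}\big(t^{d^n-1}-1\big)\big(t^{d^n+1}-1\big).\]
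The second factor is a $p$th power and the third is square-free. By Lemma \ref{lem:prim}, $\Pi_n\sim d^n$. So the triple does not descend, and the lower bound $\kappa/2$ is attained.
\end{rmk}

\section{Isotrivial maps and additive polynomials}

In this section $k=\Fb$. We use the following observation, which underlies the $abc$ inequality of Mason \cite{Mason}. Let $u$ lie in a function field over a perfect field, not be a $p$th power, and have its zeros and poles in a fixed finite set. Then $du/u$ is non-zero and has only simple poles, all in that set, so it has boundedly many zeros. Hence
\begin{equation}\label{eq:mason}
\sum_v\max\big(v(u-1)-1,0\big)=O(1).
\end{equation}

Let $\cR=k\{\tau\}$ be the ring of additive polynomials under composition, where $\tau=x^p$. It is left and right Euclidean \cite[Chapter 1]{Goss}, so finitely generated torsion-free $\cR$-modules are free; the same holds with a finite field in place of $k$. For $G\neq0$, let $\deg G$ and $\ord G$ be the highest and lowest exponents of $\tau$ in $G$, and put $\sep G=\deg G-\ord G$. These functions are additive on products, and $G$ has $p^{\sep G}$ distinct roots.

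\begin{proposition}\label{prop:add}
Suppose that $\phi\in\cR$ and $a\notin k$. If $\cZ$ is infinite, then $(\phi,a,b)$ is special, and $\cZ$ has $O(\log T)$ elements up to $T$.
\end{proposition}

\begin{proof}
Put $z_n=x_n-a$. The point $a$ is not periodic, so by Lemma \ref{lem:prim}(2),
\begin{equation}\label{eq:few}
z_n\ \text{ has }\ O(d^{n/2})\ \text{ distinct zeros for } n\in\cZ.
\end{equation}
The $\cR$-module $K/k$ is torsion-free. Let $M_0$ be the submodule generated by $a$ and $b$.

\smallskip
\emph{Step 1: $M_0$ has rank one.} Suppose that $a,b$ are independent. Let $\|u\|=\max_vv^-(u)$. Consider the pairs $u_1,u_2\in K$ such that the submodule $M=\cR u_1+\cR u_2$ of $K/k$ satisfies $\tau^jM\subset M_0\subset M$ for some $j\geq0$. Choose one with $\|u_1\|+\|u_2\|$ minimal. Both $u_i$ are non-constant, as $M$ has rank two.

We claim that $du_1,du_2$ are linearly independent over $k$. If not, there is a relation $c_1u_1+c_2u_2=w^p$ with $(c_1,c_2)\neq(0,0)$. Among the $u_i$ with $c_i\neq0$, replace one of largest norm by $w$. The new module $M'$ satisfies $\tau M'\subset M\subset M'$, and $\|w\|\leq\|u_i\|/p$, contradicting minimality.

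Write $z_n=G_1(u_1)+G_2(u_2)+c_0$ with $G_i\in\cR$ and $c_0\in k$, and let $f=\min_i\ord G_i$. If $f>j$, then the class of $z_n$ lies in $\tau^fM\subset\tau M_0$. This is impossible, since its coordinate on $a$ is $-1$. So $z_n=w_n^{p^f}$ with $f\leq j$, where $dw_n$ is a non-zero $k$-linear combination of $du_1$ and $du_2$. Such a differential has boundedly many zeros, so $w_n$ has $h(w_n)-O(1)\gg d^n$ distinct zeros. This contradicts \eqref{eq:few}.

Thus $M_0$ is generated by one element $u$. After adding a constant to $u$,
\[b=B(u),\qquad a=A(u)+c,\qquad z_n=(\phi^nB-A)(u)-c\]
with $A,B\in\cR$ non-zero and $c\in k$. Since $u$ takes every value in $k$, \eqref{eq:few} gives
\begin{equation}\label{eq:ord}
\ord(\phi^nB-A)\geq\tfrac n2\deg\phi-O(1)\qquad\text{for } n\in\cZ.
\end{equation}

\emph{Step 2: a multiplicative relation.} Let $\cR_0\subset\cR$ consist of the additive polynomials over a finite field containing the coefficients of $\phi,A,B$. The functions $\deg$ and $\ord$ extend to the skew field of fractions of $\cR_0$. In this skew field put $C=AB^{-1}$ and $G_n=\phi^nC^{-1}$. By \eqref{eq:ord}, $\ord(\phi^n-C)\to\infty$ along $\cZ$. Since
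\[\phi C-C\phi=\phi(C-\phi^n)-(C-\phi^n)\phi,\]
the elements $C$ and $\phi$ commute. The skew field has finite dimension over its centre, which is a rational function field over $\F_p$. Hence $F=\F_p(\phi,C)$ is a global function field, and $\ord$ restricts to a valuation on it.

For all $n\geq n_0$ we have $\deg G_n>0$, so we can write $G_n=U_n^{q_n}$ with $q_n$ a power of $p$ and $U_n\in F\setminus F^p$. By \eqref{eq:mason}, $\ord(G_n-1)=q_n\ord(U_n-1)\leq O(q_n)$. So \eqref{eq:ord} gives $q_n\gg n$ on $\cZ$. The height of $G_n$ in $F$ is $O(n)$. Therefore, for $n\in\cZ$, the $U_n$ have bounded height and lie in a finite set, and $q_n=O(n)$. The pair $(U_n,q_n)$ determines $n$, which proves the bound $O(\log T)$.

Choose an infinite set $\cZ'\subset\cZ$ of large integers on which $U_n=U$ is constant. Two of its elements give a relation $\phi^{n'-n}=U^{q_{n'}-q_n}$. So the subgroup of $F^*$ generated by $\phi$ and $U$, which contains $C$, has rank one. It is generated by a finite group of roots of unity and one element $\theta$ with $\deg\theta>0$. Let $\F$ be the finite field generated by these roots of unity, and put $\cA=\F[\theta]$. Then $F=\F(\theta)$, and $\phi$ and all the $G_n,U_n$ with $n\geq n_0$ are non-constant monomials in $\theta$. The exponent of $\theta$ in $U_n$ is prime to $p$, so $U_n-1$ is square-free in $\cA$.

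\smallskip
\emph{Step 3: an isogeny.} We use a standard construction from the theory of Drinfeld modules \cite[\S4.7]{Goss}. As $\cA$ is finite over $\F_p[\phi]$, the left $\cR_0$-module $\cR_0\cA$ is finitely generated of rank one. It contains $1$, so it equals $\cR_0I^{-1}$ for some non-zero $I\in\cR_0$. It is stable under right multiplication by $\cA$, so
\[\widetilde G:=I^{-1}GI\in\cR_0\qquad\text{for all } G\in\cA.\]
In particular, $\ord\geq0$ and $\sep\geq0$ on the non-zero elements of $\cA$. The elements of positive order form a prime ideal $(\pi)$, which contains $U-1$. Every irreducible element of $\cA$ not associate to $\pi$ has $\sep>0$.

Choose non-zero $A_1,B_1\in\cR_0$ with $AB_1=IA_1$. After extending $K$, write $u=B_1(u_1)$ and put $y=A_1(u_1)$. We have $\phi^nBB_1=G_nAB_1=I\widetilde G_nA_1$, and so
\begin{equation}\label{eq:y}
a=I(y)+c,\qquad x_n=I(\widetilde G_n(y))\quad\text{for } n\geq n_0.
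\end{equation}
The zeros of $z_n$ are thus the places where $y$ takes a value in
\[\Omega_n=\{\xi\in k: I((\widetilde G_n-1)(\xi))=c\}.\]
Since $y$ takes every value, for $n\in\cZ$ all but $O(1)$ points of $\Omega_n$ lie in $\bigcup_{n_0\leq j<n}\Omega_j$. The difference of two points of $\Omega_n\cap\Omega_j$ is sent into $\ker I$ by both $\widetilde G_n-1$ and $\widetilde G_j-1$. Taking greatest common divisors in $\cA$, we get
\begin{equation}\label{eq:gcd}
\#(\Omega_n\cap\Omega_j)\leq(\#\ker I)^2\,p^{\sep\gcd(G_n-1,\,G_j-1)}.
\end{equation}

\emph{Step 4: the prime $\ell$.} Let $\eta=\sep(U-1)$. If $\eta=0$, put $H=U$ and $\ell=p$. Then $\Sigma_\ell(H)=(H-1)^{p-1}$ has $\sep\Sigma_\ell(H)=0$.

Suppose that $\eta>0$, and let $n\in\cZ'$. For $n_0\leq j<n$ we have
\[\gcd(G_n-1,G_j-1)=\gcd(U-1,U_j-1)^{\min(q_n,q_j)}.\]
Call $j$ \emph{essential} if $q_j\geq q_n$ and $\sep\gcd(U-1,U_j-1)=\eta$. For every other $j$, the exponent in \eqref{eq:gcd} is at most $q_n\eta-q_n/2$. As $q_n\gg n$, the other indices together cover only $o(p^{q_n\eta})$ points of $\Omega_n$. Consequently, for large $n\in\cZ'$:
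\begin{equation}\label{eq:ess}
\text{each subset of $\Omega_n$ with $p^{q_n\eta}$ elements meets $\Omega_j$ for some essential $j$.}
\end{equation}
Since $\#\Omega_n\geq p^{q_n\eta}$, essential indices exist.

For an essential $j$, write $G_j=V^{q_n}$, where $V$ is a monomial in $\theta$ of smaller degree than $U$. The polynomials $U-1$ and $V-1$ have a common root, since $\eta>0$. Their common roots form a coset of a finite group of roots of unity, so their greatest common divisor is $H-1$ for a monomial $H$. Evaluating at a common root shows that $U=H^\ell$ and $V=H^i$ with $0<i<\ell$. Since $\sep(H-1)=\eta$, the square-free non-constant polynomial $\Sigma_\ell(H)=(U-1)/(H-1)$ has $\sep\Sigma_\ell(H)=0$. It is therefore associate to $\pi$. Its irreducibility forces $\ell$ to be prime, and $\ell\neq p$ because $U\notin F^p$. Also, $H-1$ is associate to $(U-1)/\pi$, so $H$ and $\ell$ do not depend on $j$ or $n$.

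\smallskip
\emph{Step 5: conditions \textup{(S1)--(S3)}.} In both cases, $G_n=H^{\ell t_n}$ for large $n\in\cZ'$, where $t_n\to\infty$ through powers of $p$. The integers $i$ for which $H^i$ is an integral power of $\phi$ form a non-zero subgroup $p^fe\mathbb{Z}$, with $e\geq1$ prime to $p$. Shrink $\cZ'$ so that all the $t_n$ are divisible by $p^f$ and congruent to each other modulo $e$. Let $m=\min\cZ'$ and $W=\widetilde H^{t_m}$.

Then $\Sigma_\ell(W)=\Sigma_\ell(\widetilde H)^{t_m}$ has a single root, which is (S1). We have $H^{t_me}=\phi^r$ for some $r\geq1$, and together with \eqref{eq:y} this gives (S2).

Finally, let $\ell\neq p$, let $n\in\cZ'$ be large, and put $q=t_n/t_m$, so that $q\equiv1\pmod e$. Let $\omega$ be a root of $I\circ\Sigma_\ell(W^q)-c$. Since $\widetilde G_n-1=\Sigma_\ell(W^q)(W^q-1)$, the $p^{q_n\eta}$ solutions $\xi$ of $(W^q-1)(\xi)=\omega$ lie in $\Omega_n$. By \eqref{eq:ess}, one of them lies in $\Omega_j$ for an essential $j$. Here $\widetilde G_j=W^{qi}$ with $0<i<\ell$, so $\omega$ is a root of $I\circ\Sigma_i(W^q)-c$. Moreover $H^{t_n(\ell-i)}=\phi^{n-j}$, so $e$ divides $\ell-i$. This is (S3).
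\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main})]
If $a$ is exceptional, then $E_m$ is empty for large $m$. By Lemma \ref{lem:prim}(1), $\cZ$ contains all large integers.

Suppose that the triple is special, and extend $K$ to contain $y$. For $N\geq\ell$ with $N\equiv\ell\pmod e$, put $n(N)=m+r(N-\ell)/e$. By (S2),
\[x_{n(N)}-a=I\big((W^N-1)(y)\big)-c.\]
If $\ell=p$, then $W-1$ is a monomial by (S1), and so is $W^{pq}-1=(W-1)^{pq}$ for each power $q\equiv1\pmod e$ of $p$. At every zero of $x_{n(pq)}-a$, the value of $y$ therefore lies in the finite field generated by the coefficients of $W$ and the roots of $I-c$. As $y$ is non-constant, there are finitely many such places, and so $n(pq)\in\cZ$ for all large $q$ of this form.

If $\ell\neq p$, take a large $q$ as in (S3). We have $W^{iq}-1=\Sigma_i(W^q)(W^q-1)$. So each zero of $x_{n(\ell q)}-a$ is a zero of an earlier term $x_{n(iq)}-a$ with $i<\ell$, and $n(\ell q)\in\cZ$. In both cases $\cZ$ is infinite.

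Conversely, suppose that $a$ is not exceptional, and apply Proposition \ref{prop:iso}. In its first alternative, $\cZ$ is finite by the proof of Theorem \ref{thm:noniso}. In case (1), $b$ is non-constant and $E_n$ is a non-empty subset of $\PP^1(k)$. Any place at which $b$ takes a value in $E_n$ is primitive for $x_n-a$, so $\cZ$ is again finite. In cases (2) and (3), $\infty$ is exceptional, so $a$ is finite, and we may assume that $a\notin k$. Case (3) is Proposition \ref{prop:add}.

It remains to treat $\phi=x^{\varepsilon d}$ with $\varepsilon=\pm1$. For large $n$, write $x_n/a=u_n^{q_n}$ with $q_n$ a power of $p$ and $u_n\notin K^p$. Fix a place $v$ with $v(a)\neq0$. Then $q_n$ divides the non-zero integer $(\varepsilon d)^nv(b)-v(a)$. Yu's theorem on $p$-adic linear forms in logarithms \cite{Yu} shows that, for fixed non-zero rationals $\beta_1,\beta_2$, the $p$-adic valuation of $\beta_1^n\beta_2-1$ is at most $O(\log n)$ whenever this number is non-zero. Hence $q_n\leq n^{O(1)}$; this is trivial if $v(b)=0$. By \eqref{eq:mason}, $x_n-a$ has at least $h(u_n)-O(1)\gg d^n/n^{O(1)}$ distinct zeros. Since $a$ is not periodic, Lemma \ref{lem:prim}(2) shows that $\cZ$ is finite.

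Thus, for non-exceptional $a$, the set $\cZ$ can be infinite only in the situation of Proposition \ref{prop:add}, which also gives the bound $O(\log T)$. The point $a$ in a special triple is non-constant and hence not exceptional, so this bound applies to every special triple.
\end{proof}

\end{document}
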